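\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\rA}{\mathrel{\mathsf A}}
\newcommand{\rF}{\mathrel{\mathsf F}}
\newcommand{\rR}{\mathrel{\mathsf R}}
\newcommand{\To}{\stackrel{D}{\Rightarrow}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\osc}{osc}

\begin{document}

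\title[Scaling Limits for Posets of Sublinear Width]{Scaling Limits for Partially Ordered Sets of Every Sublinear Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law of the number of elements incomparable to a random element of a uniform partial order of width $k$ on $n$ points, in the whole range $2\le k=o(n)$. For fixed $k$ the poset converges to a Brownian excursion in the cone of arrays that satisfy the triangle inequality. When $k\to\infty$ the limit becomes a deterministic shape: a typical element with $un$ elements below it is incomparable to about $\gamma\sqrt{8kn\,u(1-u)}$ others. The constant $\gamma$ comes from a one dimensional eigenvalue problem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{width} of a poset is the largest number of pairwise incomparable elements in it. Brightwell and Goodall \cite{BG} counted the posets of width $2$ asymptotically, and those of each fixed width up to a polynomial factor. Bhatnagar, Crawford, Mossel and Sen \cite{BCMS} asked what such a poset looks like from one of its elements. For width $2$ they proved that the number of elements incomparable to a random element, divided by $\sqrt n$, converges to a multiple of a Brownian excursion at a uniform time. They left the case of width $k>2$ as an open problem.

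Here we solve that problem. We also allow the width to grow with $n$, subject only to $n/k\to\infty$.

\subsection{Results}
Let $P$ be uniform among the labeled posets of width $k$ on $[n]$. The \emph{incomparability window} $I_P(x)$ is the number of elements incomparable to $x$, and $\tau_P(x)=|\{y:y\preceq x\}|$. Let $U_n$ and $U$ be uniform on $[n]$ and $[0,1]$, independent of everything else. We write
\[ m=n/k,\qquad N=k(k-1). \]
View $\R^N$ as the space of arrays $x=(x_{ij})_{i,j\in[k]}$ with $x_{ii}=0$, and put
\[ \dep(x)=\min_{i\ne j\ne h}(x_{ij}+x_{jh}-x_{ih}),\qquad K=\{x:\dep(x)>0\}. \]
The minimum includes the case $h=i$. Let $\psi$ be the positive, $L^2$-normalized first Dirichlet eigenfunction of $-\Delta+|x|^2/4$ on the convex cone $K$. Let $\xi$ be a random array with density $\psi^2$.

Let $\lambda(a)$ be the first Dirichlet eigenvalue of $-d^2/dx^2+x^2/4$ on the interval $(a,2a)$. We will see that $\lambda$ has a unique minimizer $a_*>0$. If $\chi$ is the corresponding normalized eigenfunction, set
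\[ \gamma=\int_{a_*}^{2a_*}x\,\chi(x)^2\,dx . \]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $k\ge2$ is fixed, then
\[ \Big(\frac{\tau_P(U_n)}n,\frac{I_P(U_n)}{\sqrt n}\Big)\To\Big(U,\ \sqrt{\frac{2U(1-U)}k}\,\sum_{j=2}^k(\xi_{1j}+\xi_{j1})\Big). \]
\item If $k\to\infty$ and $k=o(n)$, then
\[ \Big(\frac{\tau_P(U_n)}n,\frac{I_P(U_n)}{\sqrt{kn}}\Big)\To\Big(U,\ \gamma\sqrt{8U(1-U)}\Big). \]
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=2$ we have $\psi\propto(x_{12}+x_{21})e^{-|x|^2/4}$. The limit of the window is then $\sqrt2B^{\mathrm{ex}}(U)$, where $B^{\mathrm{ex}}$ is the standard excursion. The 2008 preprint of \cite{BCMS} has $1/\sqrt2$ in place of $\sqrt2$, because a factor $2$ is lost in the last step of the proof. The constant $\sqrt2$ agrees with the theorem on the average window in the same paper.
\end{remark}

For fixed $k$ we obtain the limit of the entire poset. By Dilworth's theorem $P$ has an ordered partition into $k$ chains. Choose one uniformly, and write chain $i$ as $(i,1)\prec\dots\prec(i,n_i)$. For $i\ne j$, merge chains $i$ and $j$ into one list in which $(j,b)$ comes before $(i,a)$ exactly when $(j,b)\prec(i,a)$. Let $S_{ij}$ be the walk from $0$ that steps up at the elements of chain $i$ and down at those of chain $j$. Interpolate it linearly and put
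\begin{equation}\label{eq:X}
X_{ij}(u)=\frac{S_{ij}(u(n_i+n_j))-u(n_i-n_j)}{\sqrt{2m}},\qquad 0\le u\le1 .
\end{equation}

\begin{theorem}\label{thm:process}
For fixed $k\ge2$, the process $X$ converges in distribution in $C([0,1],\R^N)$ to the Brownian excursion $\cE$ in $K$. This is the limit, as $x,y\to0$ in $K$, of the Brownian bridge from $x$ to $y$ conditioned to stay in $K$.
\end{theorem}

\subsection{Definitions and Notation}
All asymptotics are as $m\to\infty$. The letters $c,C$ denote positive constants that do not depend on $k$.

A \emph{cover} with lengths $\bn=(n_1,\dots,n_k)$ is a partial order on $\{(i,a):a\le n_i\}$ in which $(i,1)\prec\dots\prec(i,n_i)$ for each $i$. We identify it with its array of walks $S$. With the convention $S_{ii}=0$, we have
\begin{equation}\label{eq:rel}
(j,b)\prec(i,a)\iff S_{ij}(a+b-1)<a-b .
\end{equation}
Conversely, an array of walks with $S_{ij}(n_i+n_j)=n_i-n_j$ defines a cover if and only if
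\begin{equation}\label{eq:trans}
(h,d)\prec(j,b)\prec(i,a)\ \Longrightarrow\ (h,d)\prec(i,a)\qquad(i\ne j\ne h).
\end{equation}
The \emph{dual} cover is obtained by reversing the order and numbering each chain from the top. Its walks are $S^*_{ji}(t)=S_{ij}(n_i+n_j-t)-(n_i-n_j)$. A star always refers to the dual.

We write $Q$ for the law of one or several independent simple random walks, with free endpoints and with the lengths required by the context. For the relative entropy $D=D(\nu\|\nu')$ we use the chain rule and the standard bounds
\begin{gather}
\E_\nu g\le D+\log\E_{\nu'}e^g,\qquad \lambda\nu(G)\le D+e^\lambda\nu'(G)\quad(\lambda>0),\label{eq:ent}\\
\big|\sqrt{\nu(G)}-\sqrt{\nu'(G)}\big|\le\sqrt D .\label{eq:hell}
\end{gather}
We also use Shearer's inequality in the following form. Suppose that $\nu'$ is a product measure and that a random set of coordinates contains each coordinate with probability $p$. Then the marginals on that set have mean relative entropy at most $pD$.

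Two further results are used repeatedly. Pr\'ekopa's theorem \cite{Pr} says that marginals of log-concave functions are log-concave. It applies to Brownian paths by discretizing time. Second, by \cite[Theorem 6.3]{LT}, a simple random walk bridge with $t$ steps and displacement $z$ can be coupled to the Brownian bridge with the same endpoints so that
\begin{equation}\label{eq:kmt}
\pr(\text{their uniform distance exceeds }x)\le Ct^Ce^{z^2/t-cx}.
\end{equation}

\subsection{Related Work}
Without a restriction on the width, almost every poset has three layers and width about $n/2$ \cite{KR}. For fixed $k$, the number of labeled posets of width $k$ is within a polynomial factor of $n!\,4^{(k-1)n}$ \cite{BG}. The merged lists above are the greedy orders of \cite{BG}, and the expression of the window through two walks comes from \cite{BCMS}.

Denisov and Wachtel \cite{DW} and Duraj and Wachtel \cite{DuW} proved limit theorems for random walks in a fixed cone, including convergence to the excursion. Their theorems do not apply here, since \eqref{eq:trans} compares three walks at three different times and our dimension may grow. We do use their idea of waiting until the walk is deep inside the cone before coupling it to Brownian motion.

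Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} showed that a random metric of diameter at most $2$ on many points has its distances essentially in $[1,2]$. The interval $(a,2a)$ appears here for the same reason. The conditioning argument of Section \ref{sec:pin} is theirs, and they also use Shearer's inequality to compare different numbers of points.

\subsection{Organization of the Paper and Proof Structure}
\begin{itemize}
\item Section \ref{sec:red} replaces posets by weighted covers.
\item Section \ref{sec:temp} constructs covers with any number of chains from a small template.
\item Section \ref{sec:comp} extracts a template from a random cover with $r$ chains, where $r$ is a power of $\log m$. It follows that the entropy cost per walk barely increases beyond $r$ chains. This step is what gives the full range of $k$.
\item Section \ref{sec:exc} studies the excursion $\cE$ and its behavior for large $k$.
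\item Section \ref{sec:proof} compares covers having at most $r$ chains with $\cE$. Larger $k$ are handled by sampling $r$ of the chains.
\end{itemize}

\section{Reduction to Chain Covers}\label{sec:red}

For a cover $S$ with $k$ chains and width $k$, let $1/w(S)$ be the number of its ordered partitions into $k$ chains. Put $w(S)=0$ if the width is smaller. Each cover on $n$ elements has $n!$ labelings, and $Q(S)=4^{-(k-1)n}$. Hence the random cover obtained from $P$ has law
\[ \mu(S)=\frac{w(S)Q(S)}{Z^w},\qquad Z^w=\sum_{\bn}Z^w(\bn),\qquad Z^w(\bn)=\sum_{S\text{ with lengths }\bn}w(S)Q(S). \]
The first sum has at most $\binom nk\le(em)^k$ terms. Let $Z(\bn)$ be defined like $Z^w(\bn)$ but without the factor $w$, and let $\mu_\bn$ be the law $\mu$ conditioned on the lengths. Set
\[ f=-N^{-1}\log Z^w,\qquad\Lambda=(\log m)^{1001}. \]

\begin{lemma}\label{lem:apriori}
For large $m$ and every $k\ge2$, we have $f\le\Lambda$.
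\end{lemma}

The proof is given at the end of Section \ref{sec:temp}. To control $w$, call two consecutive elements of a chain \emph{locked} if both are incomparable to every member of some antichain of size $k-1$. Locked elements lie in the same part of every partition into $k$ chains.

Let $M_{ij}=\max|S_{ij}|$. Let $I_{ij}(u)$ be the number of elements of chain $j$ that are incomparable to $(i,a)$, where $a=\lceil un_i\rceil$. Suppose $(i,a)$ is step $t$ of $S_{ij}$ and step $t'$ of $S_{ji}$. Then $S_{ij}(t)=2a-t$ and $S_{ji}(t')=t'-2a$. Chain $j$ has $t-a$ elements below $(i,a)$, and $t'-a$ elements that are not above it. Therefore
\begin{equation}\label{eq:window}
I_{ij}(u)=S_{ij}(t)+S_{ji}(t'),\qquad|t-2a|\le M_{ij},\quad|t'-2a|\le M_{ji},
\end{equation}
and $|\tau_P(i,a)-ka|\le\sum_jM_{ij}$.

\begin{lemma}\label{lem:mom}
Under $\mu$ we have $\E D(\mu_\bn\|Q)\le Nf+k\log(em)$. Moreover, each of
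\[ \E\frac{M_{12}^2}{n_1+n_2},\qquad\E\frac{(n_1-m)^2}{n_1+m},\qquad\E[M_{12};\,n_1+n_2>4m] \]
is $O(\Lambda)$.
\end{lemma}

\begin{proof}
The first claim holds because $w\le1$ and $\bn$ has entropy at most $k\log(em)$. By Shearer's inequality and symmetry, a single walk has mean relative entropy $O(\Lambda)$. Since $\E_Q\exp(M_{12}^2/4(n_1+n_2))\le C$, the first expectation is bounded by \eqref{eq:ent}.

For the second, use $|n_1-n_j|\le M_{1j}$ and average over $j\in[k]$, noting that $(x-y)^2/(x+y)$ is convex in $y$. The second bound gives $\E[n_1;n_1>2m]=O(\Lambda)$. The third then follows by Cauchy--Schwarz.
\end{proof}

In particular $\E M_{12}$ and $\E|n_1-m|$ are $O(\sqrt{\Lambda m})=o(m)$. So, with an error $o(1)$ in total variation, we may replace $U_n$ by $(i,\lceil Un_i\rceil)$ with $i$ uniform on $[k]$. For this element $\tau_P/n-U\to0$ in probability. Theorem \ref{thm:main} is thus a statement about the pair $\big(U,\sum_{j\ne i}I_{ij}(U)\big)$.

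\section{Combinatorial Constructions}\label{sec:temp}

In this section we construct many covers with $k$ chains from one template. All that we use about $\Lambda$ is that it equals $(\log m)^A$ for a fixed $A\ge1$. Put
\[ \Theta=\lceil\Lambda^{1000}\rceil,\qquad r=\Theta^{60}. \]
Fix an even $t_0\in[\Theta,2\Theta]$. Let $t_1-t_0$ be $\Lambda^{-18}t_0$, and for $q\ge1$ let $t_{q+1}-t_q$ be $\Lambda^{-22}t_q$, both rounded up to even integers. Stop at the last $t_J\le(1-\Lambda^{-22})m$, so that $J=O(\Lambda^{23})$. Define
\[ T_q=\lceil\Lambda^3\sqrt{t_q}\,\rceil,\qquad\phi_0=t_0^{0.3},\qquad\phi_q=\Lambda^{-10}\sqrt{t_q}\quad(q\ge1). \]

\begin{definition}
A \emph{template} has finitely many \emph{types} $i$, with lengths satisfying $|n_i-m|\le r\sqrt m$ and $|n_i-n_j|\le\Lambda^3\sqrt m$. It carries a strict partial order $\lhd$ on $\{(i,a):a\le n_i\}$ such that for all types $i,j$, equal or not:
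\begin{enumerate}
\item[(T1)] $(j,b)\lhd(i,a)$ remains true when $b$ is decreased or $a$ is increased;
\item[(T2)] $(j,b)\lhd(i,a)$ whenever $b+\Lambda^3\sqrt a\le a\le0.9m$, and the same holds in the dual.
\end{enumerate}
We write $z\lhd^2x$ if $z\lhd y\lhd x$ for some $y$.
\end{definition}

The relations in $\lhd$ will be permitted, and those in $\lhd^2$ will be compulsory. Note that $(i,b)\lhd(i,a)$ implies $b<a$. We first approximate $\lhd$ near each time $t_q$ by an array.

\begin{lemma}\label{lem:arrays}
For $0\le q\le J$ there are integers $\alpha_{ij}=\alpha^q_{ij}$ and $\beta_{ij}=\beta^q_{ij}$ with
\[ |\alpha_{ij}|\le T_q,\qquad\alpha_{ii}\ge0,\qquad\alpha_{ih}\le\beta_{ih}=\min_j(\alpha_{ij}+\alpha_{jh}), \]
and with the following properties.
\begin{enumerate}
\item If $|a-t_q/2|\le20T_q$, then $(j,a-\alpha_{ij})\lhd(i,a)$ and $(j,a-\beta_{ij})\lhd^2(i,a)$.
\item For all $i,j$, the relation $(j,a-\alpha_{ij}+1)\lhd(i,a)$ fails for some $a$ with $|a-t_q/2|\le30T_q$.
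\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T_q$. Give the arc $i\to j$ (loops included) the least integer weight $e$ such that $(j,a-e)\lhd(i,a)$ whenever $|a-t_q/2|\le30T$. By (T2) and antisymmetry, $|e|\le T$. Suppose a directed path from $i$ to $j$, possibly with repeated vertices, has weight $e$ and all its partial sums in $[-2T,2T]$. Then transitivity gives $(j,a-e)\lhd(i,a)$ for $|a-t_q/2|\le28T$.

No path has weight below $-T$. Indeed, such a path with the fewest arcs would have its partial sums in $[-2T,0]$, and the resulting relation would contradict (T2). In particular, cycles have nonnegative weight.

Let $\alpha_{ij}$ be the least weight of a nonempty path from $i$ to $j$. A minimizing path has its partial sums in $[-T,2T]$, which proves (1). Part (2) holds because $\alpha_{ij}$ is at most the weight of the arc.
\end{proof}

\subsection{From a Template to Covers}
Assign types to $k$ chains as evenly as possible. Give the chains lengths $n'_v$ that sum to $n$, by adding to the length of each type one of two consecutive integers. These integers are $O(r\sqrt m)$.

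Let $v\ne v'$ be chains of types $i,j$. We define two piecewise linear \emph{walls} $\sL_{vv'}\le\sU_{vv'}$. At time $t_q$ their values are
\[ \alpha^q_{ij}+2\phi_q\qquad\text{and}\qquad\beta^q_{ij}+3\phi_q . \]
At time $n'_v+n'_{v'}-t_q$ their values are $\alpha^{*q}_{ji}+2\phi_q$ and $\beta^{*q}_{ji}+3\phi_q$, each increased by $n'_v-n'_{v'}$. They are linear between these knots and constant beyond the extreme ones.

For $t\ge t_0/2$ the walls are $O(\Lambda^3\sqrt t)$. For $t_0/2\le t\le1.5m$ they change by $O(\Lambda^{28})=o(\phi_0)$ over a time $O(\Lambda^3\sqrt t)$. The dual knots of different pairs are displaced from each other by only $O(\Lambda^3\sqrt m)$. Hence, with the convention $\sU_{vv}=0$,
\begin{equation}\label{eq:walls}
\sL_{vv'}(t)+\sL_{v'v''}(t)\ge\sU_{vv''}(t)+\phi_0/2\qquad(v\ne v'\ne v'',\ t_0/2\le t\le1.5m).
\end{equation}

Near the two ends we follow the template exactly. Fix a type $1$ and put $b_j=t_0/2-\alpha^0_{1j}$. A \emph{head} for the types $(i,j)$ is a walk that ends with its $b_j$-th down-step and satisfies, for all $b\le b_j$ and $a\le t_0$,
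\[ (j,b)\lhd^2(i,a)\ \Longrightarrow\ \begin{array}{c}\text{fewer than $a$ up-steps precede}\\\text{the $b$-th down-step}\end{array}\ \Longrightarrow\ (j,b)\lhd(i,a). \]
Heads exist, since $\lhd$ itself defines one. By (T2) and Lemma \ref{lem:arrays}, the final height $H$ of a head satisfies $-T_0\le H<\beta^0_{ij}$. Its length $2b_j+H$ is therefore within $4T_0$ of $t_0$. A \emph{tail} is a final segment whose dual is a head for $(j,i)$ in the dual template.

\begin{definition}
A walk $S_{vv'}$ with $n'_v$ up-steps and $n'_{v'}$ down-steps is \emph{admissible} if the following hold.
\begin{enumerate}
\item It has a head, ending at a time $\sigma$, and a tail, starting at a time $\sigma^*$.
\item $S_{vv'}\le\sU_{vv'}$ on $[\sigma,\sigma^*]$.
\item $S_{vv'}(t)\ge\sL_{vv'}(t)$ whenever there is a down-step in $[\sigma,t]$ and an up-step in $[t,\sigma^*]$.
\end{enumerate}
\end{definition}

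\begin{proposition}\label{prop:adm}
Every array of admissible walks is a cover of width $k$, with $w\ge k^{-3kt_0}$.
\end{proposition}

\begin{proof}
Let $P^-$ consist of the first $b_j$ elements of each chain of type $j$, and define $P^+$ dually. Suppose $v\ne v'$, $(v',b)\notin P^-$ and $(v,a)\notin P^+$. With $t=a+b-1$, we claim that
\begin{equation}\label{eq:between}
\begin{aligned}
(v',b)\prec(v,a)&\ \Longrightarrow\ a-b>\sL_{vv'}(t),\\
(v',b)\not\prec(v,a)&\ \Longrightarrow\ a-b\le\sU_{vv'}(t).
\end{aligned}
\end{equation}
In the first case $t$ lies between the $b$-th down-step and the $a$-th up-step, so condition (3) applies. In the second case condition (2) applies if $t\in[\sigma,\sigma^*]$. If $t<\sigma$, then $a-b\le\sigma-2b<H<\sU_{vv'}(t)$. The case $t>\sigma^*$ is dual.

We have $b_i-b_j\le\alpha^0_{ij}$, and the lower wall exceeds $\alpha^0_{ij}$ at times $t_0+O(T_0)$. Applying \eqref{eq:between} with $a=b_i$ and $b=b_j+1$ shows that $P^-$ is closed downwards. Dually, $P^+$ is closed upwards.

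Now suppose that $z=(v'',d)$, $y=(v',b)$ and $x=(v,a)$ violate \eqref{eq:trans}. If $z\notin P^-$ and $x\notin P^+$, then none of the three lies in $P^-\cup P^+$. By \eqref{eq:between}, the indices differ by $O(\Lambda^3\sqrt a)$, and by duality we may assume $a\le0.6m$. Evaluating all three walls at time $2a$ changes them by $o(\phi_0)$, so \eqref{eq:between} contradicts \eqref{eq:walls}.

By duality it remains to consider $z\in P^-$. Since $z\not\prec x$, we have $a\le t_0/2+3T_0$. We apply $\lhd$ to elements through their types. If $y\in P^-$, then $y\lhd x$ by the definition of a head. If $y\notin P^-$, then also $x\notin P^-$. In that case \eqref{eq:between} gives first $b=t_0/2+O(T_0)$ and then $a-b>\alpha^0_{ij}$, so again $y\lhd x$. In both cases $b\le t_0$, and hence $z\lhd y\lhd x$. This forces $z\prec x$, a contradiction.

Finally, fix $v''$ and $t_0\le b\le0.6m$. For $v\ne v''$ put $a_v=b+\lfloor\sL_{vv''}(2b)-\phi_0/4\rfloor$. By \eqref{eq:walls} and \eqref{eq:between}, the elements $(v,a_v)$ form an antichain, and each is incomparable to $(v'',b)$ and $(v'',b+1)$. With the dual statement, this locks all consecutive pairs except those within $t_0$ of an end of their chain. The claims on the width and on $w$ follow.
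\end{proof}

\subsection{Counting Admissible Walks}
Fix $v\ne v'$ of types $i,j$, and let
\[ \Gamma_{vv'}=-\log Q(S_{vv'}\text{ is admissible}). \]
The \emph{room} of a head is $\rho=\min(H-\alpha^0_{ij},\,\beta^0_{ij}-H)$, and its \emph{penalty} is
\[ \pen=(\alpha^0_{ij}+3\phi_0-H)^++\frac{\Lambda^{-8}\sqrt{t_0}}{\max(\rho,\phi_0)} . \]
A walk $S$ with $n_i$ up-steps and $n_j$ down-steps \emph{fits} if it has a head and a tail,
\begin{equation}\label{eq:fit}
\alpha^q_{ij}-\phi_q/4\le S(t_q)\le\beta^q_{ij}+\phi_q/4\qquad(1\le q\le J),
\end{equation}
and the dual inequalities hold.

\begin{lemma}\label{lem:cost}
We always have $\Gamma_{vv'}\le2t_0$. Let $\nu$ be a law on walks with $n_i$ up-steps and $n_j$ down-steps that have a head and a tail, and let $D=D(\nu\|Q)$. Then
\[ \Gamma_{vv'}\le D+C\E_\nu(\pen+\pen^*)+\Lambda^{52}. \]
If $\nu$ is supported on walks that fit, then $\Lambda^{52}$ may be replaced by $C\Lambda^{-1}(1+\sqrt D)$.
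\end{lemma}

\begin{proof}
Consider \emph{data} consisting of a head, a tail, and even heights $y_q,y_q^*$ that satisfy \eqref{eq:fit} and its dual. Let $\zeta_0=0$, and for $q\ge1$ let $\zeta_q$ be an even integer nearest to $2.5\phi_q$. We build walks from the data as follows. After the head, go straight up until the height is at least $\alpha^0_{ij}+2.5\phi_0$. This run takes $O(\pen)$ steps. Pass through $y_q+\zeta_q$ at time $t_q$, and do the same from the other end. Join these points by bridges. If the bridges stay between the walls, the walk is admissible. Different data give different walks.

\emph{Staying between the walls.} A bridge at scale $t_q$ has length $\Delta\ge c\Lambda^{-22}t_q$ and displacement $z=O(T_q)$. Let $g,g'$ be the distances of its two endpoints from the walls. Consider the event that a Brownian bridge of length $\Delta$ deviates from its chord by at most the linear interpolation of $g/2$ and $g'/2$. Write the standard bridge as $B(t)=(1-t)W(t/(1-t))$, with $W$ a Brownian motion. Scaling $W$ shows that the event has probability
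\[ \pr(\max|B|\le x)\ge\exp(-Cx^{-2}e^{-x^2}),\qquad x=\tfrac12\sqrt{gg'/\Delta}. \]
For the first bridge, $g\ge c\max(\rho,\phi_0)$ and $g'\ge\phi_1/5$, so $x^{-2}\le C\min(\pen,t_0^{0.2})$. The last bridge is dual. For all the others, $x\ge c\Lambda$. The coupling \eqref{eq:kmt} at precision $\min(g,g')/2$ fails with probability at most $\exp(-ct_0^{0.3})$, which is negligible in comparison. So all bridges stay between the walls with probability at least $\exp(-C(\pen+\pen^*+\Lambda^{-1}))$.

\emph{Passing through the given points.} By Stirling's formula,
\begin{equation}\label{eq:stirling}
\log Q(S(\Delta)=z)=\tfrac12\log\frac2{\pi\Delta}-\frac{z^2}{2\Delta}+O\Big(\frac1\Delta+\frac{z^4}{\Delta^3}\Big).
\end{equation}
This is $O(\Lambda^{28})$ for each of the $O(\Lambda^{23})$ bridges. A single choice of data therefore gives $\Gamma_{vv'}\le(2\log2+o(1))t_0\le2t_0$. For the second bound, fix the heights and sum over all heads and tails. Then use Jensen's inequality in the form
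\begin{equation}\label{eq:jensen}
-\log\sum_YQ(Y)e^{-\ell(Y)}\le D+\E_\nu\ell(Y),
\end{equation}
which holds for any function $Y$ of the walk and any $\ell$.

For the last bound we sum over the heights as well. We compare \eqref{eq:stirling} for the new bridges and for the bridges of an original walk with the same data. The error terms sum to $O(\Lambda^{101}/t_0)$. The two straight runs change the total by $O(\pen+\pen^*)$. The central bridge changes its length by $O(r\sqrt m)$ and its displacement by at most $1$, which contributes $O(m^{-1/3})$.

It remains to account for the shifts. Let $z_q,\Delta_q$ be the displacement and length of the original bridge that ends at $t_q$. The shifts in the first half lower the logarithm by
\[ G+\sum_{q=1}^J\frac{(\zeta_q-\zeta_{q-1})^2}{2\Delta_q}=G+O(\Lambda^{-2}),\qquad G=\sum_{q=1}^J\frac{\zeta_q-\zeta_{q-1}}{\Delta_q}\,z_q . \]
Put $G=0$ for walks without a head. Under $Q$, the variable $G$ is a sum of steps with predictable coefficients whose squares sum to $O(\Lambda^{-2})$. Thus $\E_Qe^{\lambda G}\le e^{C\lambda^2/\Lambda^2}$, and \eqref{eq:ent} gives $\E_\nu G\le C\sqrt D/\Lambda$. The second half is dual, and \eqref{eq:jensen} completes the proof.
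\end{proof}

The walks are independent under $Q$, so Proposition \ref{prop:adm} gives
\begin{equation}\label{eq:total}
Nf\le\sum_{v\ne v'}\Gamma_{vv'}+3t_0k\log k .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Apply this section with $\log m$ in place of $\Lambda$. Take a single type of length $\lfloor m\rfloor$, with $\lhd$ the natural order. Then \eqref{eq:total} and the bound $\Gamma_{vv'}\le2t_0$ give $f\le5t_0=O((\log m)^{1000})$.
\end{proof}

\section{Comparison of Different Widths}\label{sec:comp}

From now on $\Lambda=(\log m)^{1001}$, and $\Theta,r$ are as in Section \ref{sec:temp}. The goal of this section is the following.

\begin{proposition}\label{prop:comp}
Let $k\ge r$, and let $\bn=(n_1,\dots,n_r)$ satisfy $|n_i-m|\le r\sqrt m$. Put $f'=-\log Z(\bn)/(r(r-1))$. Then $f\le f'+o(1)$, uniformly in $k$ and $\bn$.
\end{proposition}

By Lemma \ref{lem:apriori} we may assume that $f'\le\Lambda$. Put $s=\Theta^3$ and $\eta=\Theta^{-4}$.

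\subsection{Conditioning}\label{sec:pin}
Take a uniform cover with lengths $\bn$. Its relative entropy with respect to $Q$ is $r(r-1)f'$. Relabel the chains by a uniform permutation, and write $e_{ij}=(S_{ij},S_{ji})$. Let $\mathcal F_p$ be generated by the permutation and all $e_{ij}$ with $\min(i,j)\le p$. For $i,j>p$, let $D_p$ be the mean relative entropy, with respect to $Q$, of the law of $e_{ij}$ given $\mathcal F_p$.

The sequence $D_p$ is nonnegative and nondecreasing, and $\binom{r-p}2D_p\le r(r-1)f'$. So for some $p\le\sqrt r$,
\[ D_p\le2f'+o(1),\qquad D_{p+1}-D_p\le3\Lambda r^{-1/2}. \]
For distinct $i,j,h>p$, the mutual information of $e_{ij}$ and $(e_{ih},e_{jh})$ given $\mathcal F_p$ is at most $D_{p+1}-D_p$, as one sees by taking $h=p+1$. Let $E_{ijh}$ be the relative entropy of the conditional law of $(e_{ij},e_{ih},e_{jh})$ with respect to the product of its three marginals. Then $\E E_{ijh}\le6\Lambda r^{-1/2}$.

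Consider the $s$ chains $p+1,\dots,p+s$. Let $\nu_{ij}$ be the law of $S_{ij}$ given $\mathcal F_p$, and let $D_{ij}=D(\nu_{ij}\|Q)$. Since $s^3\Lambda r^{-1/4}=o(1)$, we can fix an outcome of $\mathcal F_p$ for which
\[ \frac1{s(s-1)}\sum_{i\ne j}D_{ij}+r^{1/4}\sum_{i,j,h}E_{ijh}\le f'+o(1). \]
In particular every $E_{ijh}<\eta^3$. Probabilities in the rest of this section are conditional on this outcome.

For $x,y$ in different chains, write $y\rA x$ if $\pr(y\prec x)\ge\eta$, and $y\rF x$ if $\pr(y\prec x)>1-\eta$. For elements of three different chains,
\begin{equation}\label{eq:AF}
z\rA y\rA x\ \Longrightarrow\ z\rF x .
\end{equation}
Otherwise an impossible event would have probability at least $\eta^3$ under the product of the marginals, contradicting \eqref{eq:hell}.

\subsection{The Template}
Call a pair of chains \emph{cheap} if $D_{ij}+D_{ji}\le\Lambda^3$. Discard every chain that lies in more than $s/3$ pairs that are not cheap. This removes $O(s/\Lambda^2)$ chains, so the average of $D_{ij}$ is still at most $f'+o(1)$. The remaining chains are our types. Write $y\rR x$ if $y\rA x$ holds and $x\rA y$ does not. Then $\mathsf F\subseteq\mathsf R\subseteq\mathsf A$, and all three relations satisfy (T1). Let $\lhd$ be the transitive closure of $\mathsf R$ on the remaining chains.

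\begin{lemma}\label{lem:template}
The relation $\lhd$ is a template. For each element $x$, all but at most two of the other chains have the following property: for every $y$ in the chain,
\begin{equation}\label{eq:sandwich}
y\rA x\ \Longrightarrow\ y\lhd x,\qquad\qquad y\lhd^2x\ \Longrightarrow\ y\rF x .
\end{equation}
\end{lemma}

\begin{proof}
The relation $\mathsf R$ has no cycle of length $2$. By \eqref{eq:AF}, a shortest cycle must alternate between two chains. But if $x\rR y\rR x'$ with $x,x'$ in one chain, then $x$ is strictly below $x'$, by (T1). So there is no cycle, and $\lhd$ is a strict order satisfying (T1).

We have $Q(S(t)\ge\Lambda^2\sqrt t)\le e^{-\Lambda^4/2}$. By \eqref{eq:ent}, a cheap pair therefore satisfies $|n_i-n_j|\le2\Lambda^2\sqrt m$, and $(j,b)\rA(i,a)$ whenever $a-b\ge\Lambda^2\sqrt{2a}$. Any two types form cheap pairs with a common third chain among the original $s$. So for different types, \eqref{eq:AF} gives $(j,b)\rF(i,a)$ when $b+4\Lambda^2\sqrt a\le a\le0.9m$. Two such steps handle equal types. Together with the dual argument, this proves (T2) and the condition on the lengths.

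Suppose that $y$ and $z$ lie in different chains and are both $\mathsf A$-related to $x$ in both directions. Then \eqref{eq:AF} gives $y\rF z\rF y$, which is impossible. Hence the first implication in \eqref{eq:sandwich} fails for at most one chain.

For the second we use a well-known fact: a properly colored polygon with at least three colors has a triangulation in which every triangle has three colors. (If some color occurs only once, draw all diagonals from that vertex. Otherwise cut off a vertex whose two neighbors have different colors, and use induction.) Color elements by their chains. By \eqref{eq:AF}, an $\mathsf R$-path from $y$ to $x$ that visits a third chain then implies $y\rF x$.

Let $x$ lie in chain $i$. For $j\ne i$, let $g_j$ be the largest $a$ such that $(i,a)\rR y'\rR x$ for some $y'$ in chain $j$, or $0$ if there is none. Suppose that $y\lhd^2x$ lies in chain $j$, and that $j$ is not the unique maximizer of $g_j$. Take an $\mathsf R$-path from $y$ to $x$ with at least two steps. If it stays in chains $i$ and $j$, then it has at least three steps, and its last two steps can be rerouted through a third chain. In either case $y\rF x$.
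\end{proof}

\subsection{Choosing the Time $t_0$}
By the chain rule, $D_{ij}$ is a sum of nonnegative terms, one for each step of the walk. It has a second such decomposition along the dual walk. Let $\kappa_t$ be the sum of the two $t$-th terms, averaged over ordered pairs of distinct types. Then $\sum_t\kappa_t\le3\Lambda$. By the Hardy--Littlewood maximal inequality, we can choose an even $t_0\in[\Theta,2\Theta]$ such that
\begin{equation}\label{eq:generic}
\sum_{|t-t_0|\le\ell}\kappa_t\le C\Lambda\ell/t_0\qquad\text{for all }\ell\ge1 .
\end{equation}

Mark the element $(i,a)$ if $a\le t_0$, or if for some $q$ the index $a$ is a multiple of $\lfloor\phi_q/20\rfloor$ within $31T_q$ of $t_q/2$. Each chain has $O(t_0)$ marks. Call $(i,j)$ \emph{ordinary} if \eqref{eq:sandwich} holds for all marked $x$ in chain $i$ and all $y$ in chain $j$, and the same holds for $(j,i)$ in the dual. By Lemma \ref{lem:template}, only a fraction $O(t_0/s)=O(\Theta^{-2})$ of the pairs are not ordinary.

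For an ordinary pair, $S_{ij}$ has a head and a tail with probability $1-O(t_0^2\eta)=1-O(\Theta^{-2})$. There are also deterministic times $t'_q,t''_q$ within $100T_q$ of $t_q$ such that
\begin{equation}\label{eq:witness}
\nu_{ij}\big(S(t'_q)<\alpha^q_{ij}-\phi_q/10\big)\le\eta,\qquad\nu_{ij}\big(S(t''_q)>\beta^q_{ij}\big)\le\eta .
\end{equation}
For the first bound, round the index $a$ of the upper element in Lemma \ref{lem:arrays}(2) down to a marked one. For the second, use a marked index in Lemma \ref{lem:arrays}(1). Then apply \eqref{eq:sandwich} and \eqref{eq:rel}.

Put a walk $S_{ij}$ in \emph{class} $0$ if its pair is not ordinary or it lacks a head or a tail. Otherwise put it in class $2$ if it fits, and in class $1$ if it does not.

\begin{lemma}\label{lem:classes}
Choose a uniform pair of distinct types and then a walk from $\nu_{ij}$. Class $0$ has probability $O(\Theta^{-2})$, and class $1$ has probability $O(\Lambda^{24}\Theta^{-1/2})$. The expectation of $\pen+\pen^*$ over classes $1$ and $2$ is $o(1)$.
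\end{lemma}

\begin{proof}
Class $0$ was bounded above. Outside the events in \eqref{eq:witness}, a failure of \eqref{eq:fit} requires the walk to move by $\phi_q/10$ between $t_q$ and one of $t'_q,t''_q$. Under $Q$, the probability that this happens for some $q\ge1$ is at most $\exp(-c\Lambda^{-23}\sqrt{t_0})$. The bound for class $1$ follows from \eqref{eq:ent} and duality.

In the rest of the proof, events are intersected with classes $1$ and $2$. We claim that
\begin{equation}\label{eq:room}
\pr(\rho<z)\le C\Lambda^4z^2/t_0\qquad(z\ge3\phi_0).
\end{equation}
We may assume that $z\le\Lambda^{-2}\sqrt{t_0}$. Let $\ell=\lceil\Lambda^2z^2\rceil$, so that $T_0\ll\ell\ll t_0$. Let $\tilde\nu$ be the law of a walk that follows $\nu_{ij}$ until time $t_0-\ell$ and then takes $2\ell$ fair steps. Let $\varepsilon$ be the relative entropy of the first $t_0+\ell$ steps of $\nu_{ij}$ with respect to $\tilde\nu$. By \eqref{eq:generic}, the average of $\varepsilon$ over pairs is $O(\Lambda\ell/t_0)$.

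By \eqref{eq:hell}, the events in \eqref{eq:witness} with $q=0$ have $\tilde\nu$-probability at most $2(\eta+\varepsilon)$. A sum $Y$ of $(1+o(1))\ell$ fair signs satisfies
\[ \pr(Y<x+3z)\le C\,\pr(Y<x)+e^{-c\Lambda^2}\qquad\text{for all }x, \]
because a shift by $O(z)$ changes its point masses by a bounded factor in the range $|Y|\le2\Lambda\sqrt\ell$. Conditioning on the walk up to time $t_0-\ell$, we get
\[ \tilde\nu\big(S(t'_0)<\alpha^0_{ij}+2z\ \text{ or }\ S(t''_0)>\beta^0_{ij}-2z\big)\le C(\eta+\varepsilon). \]
Let $\osc$ be the oscillation of the walk on $|t-t_0|\le100T_0$. Then $\tilde\nu(\osc>\phi_0)\le C\exp(-c\phi_0^2/T_0)\le\eta$. If $\rho<z$, one of these last two events occurs. Applying \eqref{eq:hell} again and averaging over pairs proves \eqref{eq:room}.

Integrating \eqref{eq:room} gives $\E[1/\max(\rho,\phi_0)]\le C\Lambda^2/\sqrt{t_0}$. So the second term of the penalty has mean $O(\Lambda^{-6})$.

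The first term is at most $3T_0$, and it vanishes unless $\rho<3\phi_0$. It is at most $5\phi_0$ unless $\osc>\phi_0$ or the first event in \eqref{eq:witness} occurs for $q=0$. Use $\tilde\nu$ with $\ell=100T_0$, and apply \eqref{eq:ent} with $\lambda$ a small multiple of $\phi_0^2/T_0$. This gives $\pr(\osc>\phi_0)\le C\Lambda T_0^2/(t_0\phi_0^2)$. The first term therefore has mean at most
\[ C\Big(\frac{\Lambda^4\phi_0^3}{t_0}+T_0\eta+\frac{\Lambda T_0^3}{t_0\phi_0^2}\Big)=O(\Lambda^{10}t_0^{-0.1})=o(1). \]
The argument for $\pen^*$ is dual.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Apply Section \ref{sec:temp} to this template and this $t_0$. For distinct types $i,j$, let $p_0,p_1,p_2$ be the probabilities of the three classes under $\nu_{ij}$, and let $\mathrm{Ent}$ be the entropy of this vector. The three conditional laws have mean relative entropy $D_{ij}+\mathrm{Ent}$ with respect to $Q$. Average the three bounds of Lemma \ref{lem:cost} with weights $p_0,p_1,p_2$. For chains $v,v'$ of these types we obtain
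\begin{multline*}
\Gamma_{vv'}\le D_{ij}+\mathrm{Ent}+2t_0p_0+\Lambda^{52}p_1\\
+C\E_{\nu_{ij}}[\pen+\pen^*;\text{ class $1$ or $2$}]+C\Lambda^{-1}\big(1+\sqrt{D_{ij}}\big).
\end{multline*}
By Lemma \ref{lem:classes} and concavity, the right side has average at most $f'+o(1)$ over pairs of distinct types.

Chains of equal type make up a fraction $O(1/s)$ of all pairs, and each such pair costs at most $2t_0$. The uneven distribution of types changes the average by $O(s\Lambda/k)$. Since $k\ge r$, these two corrections and $t_0\log k/k$ are all $o(1)$. The proposition follows from \eqref{eq:total}.
\end{proof}

\section{The Limiting Excursion}\label{sec:exc}

We need properties of $\cE$ that are uniform in $k$, and we derive them from the convexity of $K$. Let $\one$ be the array whose off-diagonal entries all equal $1$.

\begin{lemma}\label{lem:exc}
The excursion $\cE$ exists and has the following properties.
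\begin{enumerate}
\item For $x,y\in K$, the Brownian bridge from $x$ to $y$ on $[0,1]$, conditioned to stay in $K$, can be coupled with $\cE$ so that their distance never exceeds $|x|+|y|$.
\item $\cE(u)$ has the law of $\sqrt{u(1-u)}\,\xi$.
\item If $g$ is $L$-Lipschitz, then $\E e^{g(\xi)-\E g(\xi)}\le e^{L^2/2}$ and $\operatorname{Var}g(\xi)\le L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_t$ be the heat kernel killed outside $K$. The conditioned bridge solves $dY=dW+\nabla\log p_{1-t}(Y,y)\,dt$ on $[0,1)$. The drift is smooth in $K$, so the solution is strong. By Pr\'ekopa's theorem, $\log p_{1-t}(\cdot,y)$ is concave. Hence the distance between two solutions with the same $W$ and $y$ cannot increase. Time reversal lets us move the other endpoint in the same way. Thus the bridges with endpoints $(x,y)$ and $(x',y')$ can be coupled within $|x-x'|+|y-y'|$. This proves existence and (1).

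If $B$ is a standard bridge, then $B(u)/\sqrt{u(1-u)}$ is an Ornstein--Uhlenbeck process in the time $\theta=\frac12\log\frac u{1-u}$. Its generator $\Delta-x\cdot\nabla$ is conjugate to $\Delta-|x|^2/4+N/2$. Condition this process to equal $\one$ at times $\pm T$ and to stay in $K$ in between. At time $\theta$ it then has density
\[ q_{T+\theta}(\one,z)\,q_{T-\theta}(z,\one)/q_{2T}(\one,\one), \]
where $q$ is the Dirichlet heat kernel of $-\Delta+|x|^2/4$ on $K$. This operator has discrete spectrum and a simple first eigenvalue. So the density tends to $\psi^2$ in $L^1$ as $T\to\infty$. With (1) and Brownian scaling, this proves (2).

By Pr\'ekopa's theorem, twice the midpoint of a conditioned bridge has a log-concave density with respect to the standard Gaussian measure. Every such law satisfies the bounds in (3), by the Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{Le}. The bounds pass to the limit $\xi$.
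\end{proof}

\begin{lemma}\label{lem:gamma}
The function $\lambda(a)$ has a unique minimizer, and $\E\xi_{12}\to\gamma$ as $k\to\infty$.
\end{lemma}

\begin{proof}
As in Brascamp and Lieb \cite{BL}, the Feynman--Kac formula and Pr\'ekopa's theorem show that $\lambda$ is convex, because the constraint $a<W<2a$ is jointly convex in $a$ and the path $W$. Rescaling to the interval $(1,2)$ shows that $\lambda$ is real-analytic and tends to infinity at $0$ and at $\infty$. So the minimizer is unique.

The cube $(a_*,2a_*)^N$ lies in $K$, so the eigenvalue of $\psi$ is at most $N\lambda(a_*)$. Let $\chi_k^2$ be the density of $\xi_{12}$, with $\chi_k\ge0$. By Cauchy--Schwarz and symmetry,
\[ \int_\R\Big(\chi_k'^2+\frac{x^2}4\chi_k^2\Big)\le\int_K\Big((\partial_{12}\psi)^2+\frac{x_{12}^2}4\psi^2\Big)\le\lambda(a_*). \]
Hence $(\chi_k)$ is precompact in $L^2$. Every limit point $\chi_\infty$ lies in $H^1(\R)$ and satisfies the same energy bound.

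Let $g_1,g_2,g_3$ be bounded and Lipschitz. By Lemma \ref{lem:exc}(3), the averages
\[ \frac1{k-2}\sum_{j\ne1,3}g_1(\xi_{1j})g_2(\xi_{j3})\qquad\text{and}\qquad\frac1{k-2}\sum_{j\ne1,2}g_2(\xi_{2j}) \]
have variance $O(1/k)$. Multiply the first by $g_3(\xi_{13})$ and the second by $g_1(\xi_{12})$, and use symmetry. It follows that $\xi_{12},\xi_{23},\xi_{13}$ are asymptotically independent.

Since $\xi_{13}<\xi_{12}+\xi_{23}$, the supremum of the support of $\chi_\infty$ is at most twice its infimum. So $\chi_\infty\in H^1_0(a,2a)$ for some $a>0$. The energy bound forces $a=a_*$ and $\chi_\infty^2=\chi^2$. The second moments are bounded, so the means converge.
\end{proof}

For a symmetric array of functions $Y=(Y_{ij})$ on $[0,1]$, define
\[ \Psi(Y)=\frac1k\sum_i\int_0^1\Big|\frac1{k-1}\sum_{j\ne i}Y_{ij}(u)-2\gamma\sqrt{u(1-u)}\Big|\,du . \]

\begin{corollary}\label{cor:conc}
For each $\varepsilon>0$ and all large $k$, we have $\pr\big(\Psi((\cE_{ij}+\cE_{ji})_{i,j})\ge\varepsilon\big)\le e^{-\varepsilon^2N/32}$.
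\end{corollary}

\begin{proof}
The function $\Phi(x)=\frac1k\sum_i\big|\frac1{k-1}\sum_j(x_{ij}+x_{ji})-2\gamma\big|$ is $2N^{-1/2}$-Lipschitz. By the last two lemmas,
\[ \E\Phi(\xi)\le\sqrt{2/(k-1)}+2|\E\xi_{12}-\gamma|\to0 . \]
We have $\Psi\le\int_0^1\Phi\big(\cE(u)/\sqrt{u(1-u)}\big)\,du$. Jensen's inequality then gives $\E e^{\lambda\Psi}\le\exp(\lambda\E\Phi(\xi)+2\lambda^2/N)$. Take $\lambda=\varepsilon N/8$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:process}}\label{sec:proof}

\subsection{Covers with Few Chains}
In the next statement $m$ is a parameter, and $\sum n_i$ need not equal $km$. We write $\cA^\varepsilon$ for the closed $\varepsilon$-neighborhood of $\cA$ in $C([0,1],\R^N)$.

\begin{proposition}\label{prop:few}
Fix $A$, and let $\omega$ be either $w$ or the constant $1$. Suppose that $2\le k\le(\log m)^A$ and $|n_i-m|\le\sqrt m(\log m)^A$. Suppose also that $\sum_S\omega(S)Q(S)\ge\exp(-(\log m)^A)$, where the sum is over covers with lengths $\bn$. Choose such a cover with probability proportional to $\omega$. Then, uniformly over closed sets $\cA$,
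\[ \pr(X\in\cA)\le(1+o(1))\,\pr\big(\cE\in\cA^{o(1)}\big)+e^{-m^c}. \]
Moreover, with probability at least $1-e^{-m^c}$, we have $I_{ij}(u)/\sqrt{2m}=X_{ij}(u)+X_{ji}(u)+o(1)$ for all $i\ne j$ and all $u$.
\end{proposition}

\begin{proof}
Call an array \emph{regular} if each walk is bounded by $m^{0.52}$ in absolute value and oscillates by at most $m^{0.29}$ on every interval of length $m^{0.53}$. Call it \emph{calm} if each walk oscillates by at most $m^{0.499}$ on every interval of length $3m^{0.99}$. By Hoeffding's inequality, each property fails with $Q$-probability at most $e^{-m^c}$. By the hypothesis on the total mass, the same is true for our random cover, with a smaller $c$. The last assertion now follows from \eqref{eq:window}.

\emph{Transitivity and the cone.} Put $\delta=m^{0.3}$. The following hold for regular arrays at times in $[m^{0.9},2m-m^{0.9}]$, even if the oscillation bound is doubled.
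\begin{enumerate}
\item[(a)] If $S$ is a cover, then $\dep S(t)\ge-\delta$.
\item[(b)] If \eqref{eq:trans} fails, and $t$ is one of the three times at which \eqref{eq:rel} is evaluated, then $\dep S(t)<\delta$.
\item[(c)] If $\dep S(2b)\ge\delta$, then $(j,b)$ and $(j,b+1)$ are locked for every $j$.
\end{enumerate}
For (a), suppose $S_{ij}(t)+S_{jh}(t)<S_{ih}(t)-\delta$. Then the indices $a=\lfloor t/2\rfloor$, $b=\lfloor a-S_{ij}(t)-\delta/3\rfloor$ and $d=\lfloor b-S_{jh}(t)-\delta/3\rfloor$ violate \eqref{eq:trans}. For (b), the three inequalities force the indices to be within $O(m^{0.52})$ of each other. So we may move the three times to $t$ with an error $o(\delta)$.

For (c), put $p_i=k^{-1}\sum_hS_{ih}(2b)$. Averaging the triangle inequalities over $h$ gives $p_i-p_{i'}\le S_{ii'}(2b)-\delta/2$ for $i\ne i'$. The elements $(i,b+\lfloor p_i-p_j\rfloor)$, $i\ne j$, therefore form the required antichain.

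\emph{Removing the ends.} Let $t_-$ be the first integer time in $[m^{0.99},2m^{0.99}]$ at which $\dep S\ge m^{0.49}$. Let $t_+$ be the last such time in $[2m-2m^{0.99},2m-m^{0.99}]$. Split these intervals into blocks of length about $m^{0.98}$. Under $Q$, the linear form that attains $\dep$ at the start of a block falls by $2m^{0.49}$ during the block with conditional probability at least $c$. By (a), both times therefore exist for our cover, except with probability $e^{-m^c}$.

Condition on the \emph{outer data}, namely $t_\pm$ and the walks outside $(t_-,t_+)$. We may assume that these data come from some regular and calm cover. The inner walks are then independent bridges, weighted by $\omega$ and by the indicator of being a cover. Suppose that the inner walks are regular and satisfy $\dep S\ge\delta$ throughout. Then $S$ is a cover. Indeed, a violation of \eqref{eq:trans} cannot involve only the outer data, and any other violation is excluded by (b).

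The weight is maximal on these arrays. To see this, note that $\dep S\ge\delta$ on the outer intervals of length $2m^{0.6}$ adjacent to $t_\pm$. Applying (c) near the times $t_--m^{0.6}$ and $t_++m^{0.6}$ gives two antichains of size $k$. The outer data determine the poset weakly below the first and the poset weakly above the second. Let these have $N_-$ and $N_+$ ordered partitions into $k$ chains. Joining such partitions along the given chains shows that every cover with our outer data has at least $N_-N_+/k!$ partitions. Equality holds if all consecutive pairs between the antichains are locked, and by (c) this is so for the arrays in question.

\emph{Coupling.} Let $B$ be the Brownian bridge in $\R^N$ from $S(t_-)$ to $S(t_+)$ on $[t_-,t_+]$. The entries of both endpoints are $O(\sqrt m(\log m)^A)$. By \eqref{eq:kmt} and Hoeffding's inequality, we can couple the unweighted inner bridges with $B$ so that, except with probability $e^{-m^{0.03}}$, they are regular and within $\delta$ of $B$ in every coordinate. Put
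\[ G(z)=\pr(B+z\one\text{ stays in }K). \]
Suppose that the coupling succeeds. If $B-4\delta\one$ stays in $K$, then $S$ is a cover of maximal weight. If $S$ is a cover, then $B+5\delta\one$ stays in $K$, by (a).

By Pr\'ekopa's theorem, $\log G$ is concave. The chord of $B$ has depth at least $m^{0.49}$, since $\dep$ is concave. Confining each coordinate to within $m^{0.49}/8$ of the chord gives $G(-m^{0.49}/4)\ge\exp(-CNm^{0.02})$. As $G\le1$, concavity yields
\[ 0\le\log G(5\delta)-\log G(-4\delta)\le C\delta Nm^{0.02-0.49}=o(1). \]

Define
\[ \tilde B_{ij}(u)=\frac{B_{ij}(t_-+u(t_+-t_-))+5\delta-u(n_i-n_j)}{\sqrt{t_+-t_-}} . \]
If $S$ is calm and the coupling succeeds, then $X$ and $\tilde B$ are uniformly within $o(1)$ of each other. Adding a multiple of the array $(n_i-n_j)$ does not change $\dep$. So, given the outer data, the probability that $S$ is calm and $X\in\cA$ is at most
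\[ \frac{G(5\delta)\,\pr\big(\tilde B\in\cA^{o(1)}\mid\tilde B\text{ stays in }K\big)+e^{-m^{0.03}}}{G(-4\delta)-e^{-m^{0.03}}} . \]
Finally, $\tilde B$ is a Brownian bridge on $[0,1]$ whose endpoints have norm $O(\sqrt Nm^{-0.001})=o(1)$. Lemma \ref{lem:exc}(1) completes the proof.
\end{proof}

\subsection{Conclusion of the Proof}
By passing to subsequences, we may treat the cases $k\le r$ and $k>r$ separately.

\begin{proof}[The case $k\le r$]
With probability $1-o(1)$ the lengths satisfy
\[ Z^w(\bn)\ge(em)^{-2k}Z^w\ge e^{-3N\Lambda}. \]
Also $Z^w(\bn)\le\exp(-(n_i-n_j)^2/2n)$, by Hoeffding's inequality for the endpoint of $S_{ij}$. Since $r$ is at most a fixed power of $\log m$, Proposition \ref{prop:few} applies to these lengths with $\omega=w$.

For fixed $k$, the portmanteau theorem gives Theorem \ref{thm:process}. Theorem \ref{thm:main}(1) then follows from Lemma \ref{lem:exc}(2) and the reduction in Section \ref{sec:red}. If $k\to\infty$, Corollary \ref{cor:conc} shows that $\Psi((I_{ij}/\sqrt{2m})_{i,j})\to0$ in probability. Hence, for uniform $i$,
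\begin{equation}\label{eq:goal}
\frac1{k-1}\sum_{j\ne i}\frac{I_{ij}(U)}{\sqrt{2m}}-2\gamma\sqrt{U(1-U)}\longrightarrow0\quad\text{in probability}.
\end{equation}
As $2k\sqrt{2m}=\sqrt{8kn}$, this is Theorem \ref{thm:main}(2).
\end{proof}

\begin{proof}[The case $k>r$]
Let $V$ be a uniform set of $r$ chains, and let $\bn_V$ be their lengths. Let $\mu_{\bn,V}$ be the marginal of $\mu_\bn$ on the walks between these chains. Let $\upsilon$ be the uniform law on covers with lengths $\bn_V$. By Shearer's inequality and Lemma \ref{lem:mom},
\begin{equation}\label{eq:sub}
\E\big[D(\mu_{\bn,V}\|\upsilon)-\log Z(\bn_V)\big]=\E D(\mu_{\bn,V}\|Q)\le r(r-1)(f+o(1)).
\end{equation}
By Lemma \ref{lem:mom}, all lengths in $V$ are within $r\sqrt m$ of $m$, except with probability $O(\Lambda/r)$. For such lengths, Proposition \ref{prop:comp} gives
\[ -\log Z(\bn_V)\ge r(r-1)(f-o(1)). \]
For all other lengths $-\log Z(\bn_V)\ge0$. Since $f\le\Lambda$, it follows that
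\[ \E D(\mu_{\bn,V}\|\upsilon)=o(r^2). \]

By \eqref{eq:sub} and Markov's inequality, $Z(\bn_V)\ge e^{-r^3}$ with probability $1-o(1)$. We may thus apply Proposition \ref{prop:few} with $\omega=1$ to these $r$ chains. Let $\Psi_V$ be the value of $\Psi$ on the $r\times r$ array $(I_{ij}/\sqrt{2m})_{i,j\in V}$. For fixed $\varepsilon>0$, Corollary \ref{cor:conc} gives $\upsilon(\Psi_V\ge\varepsilon)\le e^{-c\varepsilon^2r^2}$. By \eqref{eq:ent},
\[ \mu_{\bn,V}(\Psi_V\ge\varepsilon)\le\frac{D(\mu_{\bn,V}\|\upsilon)+1}{c\varepsilon^2r^2}. \]
Therefore $\Psi_V\to0$ in probability.

Choose $i$ uniformly from $V$, so that $i$ is uniform on $[k]$. We have just proved \eqref{eq:goal} with the average taken over $j\in V\setminus\{i\}$. Given the cover, $i$ and $U$, this set is a uniform sample of size $r-1$ from the other chains. Split $I_{ij}(U)/\sqrt m$ into two parts, according to whether or not $n_i+n_j\le4m$. By \eqref{eq:window} and Lemma \ref{lem:mom}, the first part has second moment $O(\Lambda)$, and the second has mean $O(\Lambda/\sqrt m)$. So the sample average and the full average differ in $L^1$ by
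\[ O\big(\sqrt{\Lambda/r}+\Lambda/\sqrt m\big)=o(1). \]
This proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Conclusions}

Theorem \ref{thm:main} gives the limit law of the window whenever the average chain length $n/k$ tends to infinity. It does not cover widths proportional to $n$. There the walks have bounded average length and no Brownian approximation is available. Since $I_P\le n$, the formula in part (2) cannot persist for all such widths.

Two further questions seem natural. One is to find the fluctuations of the window around its limit shape when $k\to\infty$. The other is whether the eigenfunction $\psi$ has a closed form for any $k\ge3$.

\end{document}
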